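\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\otop}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\BPt}{BP\langle 2\rangle}
\newcommand{\Ext}{\mathrm{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{tthm}{Technical theorem}

\begin{document}

\title{The homology of $\tmf$ determines $\tmf$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded below spectrum with the same mod $p$ cohomology as $\tmf$,
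as a module over the Steenrod algebra, is equivalent to $\tmf$ after $p$-completion.
In particular, $\A//\A(2)$ has exactly one bounded below $2$-complete realization.
This settles a conjecture of Devalapurkar, previously known for $p\geq 5$. The proof
starts from the equivalence $\tmf\wedge DA(1)\simeq \tmf_1(3)$, solves the
$K(2)$-local problem with the help of Weiss's theorem on permutation lattices, and
globalizes by Anderson duality. We also show that every map
$\tmf\to\Sigma\tmf^\wedge_p$ is null.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Write $\tmf$ for the connective spectrum of topological modular forms and $\A$ for
the mod $p$ Steenrod algebra. A theorem of Hopkins and Mahowald, proved in Mathew's
paper \cite{Mathew}, identifies $H^*(\tmf;\F_2)$ with
$\A//\A(2)=\A\otimes_{\A(2)}\F_2$. Here $\A(2)$ is generated by
$\mathrm{Sq}^1,\mathrm{Sq}^2,\mathrm{Sq}^4$. Our main result is the converse.

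\begin{theorem}\label{thm:two}
Let $X$ be a bounded below spectrum with $H^*(X;\F_2)\cong\A//\A(2)$ as an
$\A$-module. Then $X^\wedge_2\simeq\tmf^\wedge_2$.
\end{theorem}

The corresponding statement holds at every prime, and also $p$-locally.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, let $X$ be a bounded below spectrum, and let
$\theta\colon H^*(\tmf;\F_p)\to H^*(X;\F_p)$ be an isomorphism of $\A$-modules.
Then $\theta$ is induced by an equivalence $X^\wedge_p\to\tmf^\wedge_p$. If the
homotopy groups of $X$ are finitely generated $\Z_{(p)}$-modules, then
$X\simeq\tmf_{(p)}$.
\end{theorem}

This proves Conjecture F of Devalapurkar \cite{Dev}. The cases $p=2,3$ are new. The
boundedness and finiteness hypotheses are needed, since adding a wedge summand $K(1)$
or $H\mathbb{Q}$ does not change mod $p$ cohomology. The same argument answers a
question of Lee \cite[Question 1.16]{Lee}.

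\begin{theorem}\label{thm:rigid}
For every prime $p$ we have $[\tmf,\Sigma\tmf^\wedge_p]=0$. In the Adams spectral
sequence for maps $\tmf\to\tmf^\wedge_p$, for each $s$ the group $E_r^{s,s-1}$
vanishes when $r$ is large.
\end{theorem}

\subsection{Methods}
Take $p=2$ for this overview. It is enough to extend the unit $S^0\to\tmf^\wedge_2$
from the bottom cell of $X$ to all of $X$. The usual way to do such a thing is to
show that the $(-1)$-stem of an Adams $E_2$-term is zero. We use this method only for
$X\wedge DA(1)$, which has the cohomology of $\BPt$ by \cite{Mathew}. Most of the
paper is devoted to the following local statement.

\begin{tthm}
Let $p\in\{2,3\}$ and let $X$ be $p$-complete and as in Theorem~\ref{thm:main}. Then
the unit $S^0\to L_{K(2)}\Tmf$ extends from the bottom cell to a map
$X\to L_{K(2)}\Tmf$.
\end{tthm}

Let $\E$ be Morava $E$-theory at height two. The Morava stabilizer group is a
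semidirect product $K\rtimes G_{24}$ with $K$ torsion-free, and the description of
$X\wedge DA(1)$ shows that $\E^0X$ is free of rank one over a twisted group ring
$\E_0[[K]]$. We first find a generator $x$ fixed by $G_{24}$. To do so we forget the
$\E_0$-module structure and discard a projective submodule. What remains is a
$2$-adic lattice to which a theorem of Weiss applies.

Next we show that $x$ survives the homotopy fixed point spectral sequence. The groups
that could receive a differential on $x$ are not zero, but they are modules over
Iwasawa algebras without zero divisors. In its simplest form the argument is this:
if $dx=\mu y$, and $dy$ is a nonzero element of a torsion-free module, then $d^2=0$
forces $\mu=0$. The bottom cell lets us compare with the known spectral sequence for
$\E^{hG_{24}}$, and so guarantees that $y$ supports a differential.

Finally, Anderson duality turns the passage from $L_{K(2)}\Tmf$ to $\Tmf$ into the
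vanishing of some sections of negative weight on the moduli stack of elliptic curves.

Section 2 fixes notation and proves the freeness statement. Section 3 constructs the
invariant class, and Section 4 shows that it is a permanent cycle. Both sections also
treat the prime $3$. Section 5 contains the global argument and the proofs of the
three theorems.

\subsection{Previous work}
Adams and Priddy \cite{AP} showed that $ko$ is determined by its cohomology. The
analog for $BP\langle n\rangle$ is due to Angeltveit and Lind \cite{AL}, whose
argument was repaired and extended by Lee \cite{Lee} (for $n\leq 3$ when $p=2$). Lee
also splits $\tmf_{(p)}$ into suspensions of $\BPt$ for $p\geq5$, which settles our
theorems at those primes. The passage from the $p$-complete to the $p$-local
statement is his as well. Devalapurkar stated the conjecture as a hypothesis for his
conditional construction of $\tmf$ as a Thom spectrum and his conditional splitting
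of $M\mathrm{String}\to\tmf$ \cite[Theorems A and C]{Dev}. That hypothesis can now be
removed.

We use the results of \cite{Mathew} and the known calculations of
Proposition~\ref{prop:known} as input. Weiss \cite{Weiss} proved his theorem in order
to conjugate finite groups of units in $p$-adic group rings, and Section 3.1 follows
that pattern. Section 3.2 uses Brown's theorem as Symonds \cite{Symonds} does. The
argument of Section 4 is related to the quadratic formula of Mathew and Stojanoska
\cite{MS} for differentials in the Picard spectral sequence.

\section{The language of Morava modules}

\subsection{The finite complex $D$}
Until Section~\ref{sec:end} we take $p\in\{2,3\}$ and localize at $p$. Ordinary
(co)homology has coefficients in $\F_p$, and $(-)^\wedge$ denotes $p$-completion. We
fix a bounded below $p$-complete spectrum $X$ and an isomorphism
$\theta\colon H^*\tmf\to H^*X$. Then $X$ is connective, its homotopy groups are
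finitely generated over $\Z_p$, and $\pi_0X\cong\Z_p$. We choose a \emph{bottom cell}
$S^0\to X$ on which $\theta(1)$ evaluates to $1$, and call its cofiber $\overline X$.

For $p=2$, let $D=DA(1)$ and $n=3$. For $p=3$, let $D$ be the three cell complex
$X_3$ of \cite{Mathew} and let $n=2$. The complex $D$ has eight (resp.\ three) cells,
all of even dimension, the lowest of dimension $0$ and the highest of dimension $12$
(resp.\ $8$). Put $T=\tmf_1(n)=\tau_{\geq0}\Tmf_1(n)$. It is a complex orientable
$E_\infty$-ring with even, torsion-free homotopy groups. Let $\M$ be the compactified
moduli stack of elliptic curves. It has a finite flat cover $q\colon\M_1(n)\to\M$ by
a weighted projective line.

\begin{theorem}[{Hopkins--Mahowald; \cite[\S\S4--5]{Mathew}}]\label{thm:wood}
We have $\pi_0(\otop\wedge D)\cong q_*\mathcal O$, $\Tmf\wedge D\simeq\Tmf_1(n)$ and
$\tmf\wedge D\simeq T$. At $p=2$, the spectrum $T$ is a form of $\BPt$.
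\end{theorem}

At $p=3$ there is an extension of comodules \cite[Theorem 21.5]{Rezk},
\cite[\S2]{Culver}
\begin{equation}\label{eq:three}
0\to\Sigma^8\mathcal B\to H_*\tmf\to\mathcal B\to0,\qquad
\mathcal B=\F_3[\zeta_1^3,\zeta_2,\dots]\otimes\Lambda(\bar\tau_3,\bar\tau_4,\dots)
\subset\A_* .
\end{equation}
The groups $H^8\tmf$ and $H^{12}\tmf$ are one-dimensional, and both
$\mathcal P^3\colon H^0\to H^{12}$ and $\mathcal P^1\colon H^8\to H^{12}$ are nonzero.
(The second fact follows from the first by the Hopf invariant one theorem at $3$.)

\begin{theorem}[{Angeltveit--Lind, Lee \cite[Theorem 1.3]{Lee}}]\label{thm:lee}
At any prime $p$, we have $\Ext_\A^{s,t}(H^*\BPt,H^*\BPt)=0$ if $t-s$ is odd and
greater than $1-2p^3$.
\end{theorem}

\begin{corollary}\label{cor:XD}
There is an equivalence $X\wedge D\simeq T^\wedge$, and $\pi_iF(T,T^\wedge)=0$ for
odd $i\geq-1$.
\end{corollary}

\begin{proof}
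We have $H^*(X\wedge D)\cong H^*T$. At $p=2$ this is $H^*\BPt$. At $p=3$,
multiplication gives $\mathcal B\otimes H_*D\cong H_*\BPt$, so $H^*T$ is an extension
with pieces $H^*\BPt$ and $\Sigma^8H^*\BPt$. In both cases
$\Ext_\A^{s,t}(H^*T,H^*T)$ vanishes for odd $t-s\geq-1$. The Adams spectral sequences
for maps into $T^\wedge$ are finite in each bidegree, hence converge strongly, and
both claims follow.
\end{proof}

\subsection{The stabilizer group}
Let $\F=\F_{p^2}$ and $W=W(\F)$. Let $\E$ be the Morava $E$-theory of the curve
$y^2+y=x^3$ (if $p=2$) or $y^2=x^3-x$ (if $p=3$) over $\F$. Thus
$\E_*=W[[u_1]][u^{\pm1}]$ with $|u|=2$. We write $\m=(p,u_1)\subset\E_0$ and
$\n=(u_1)\subset\E_0/p$.

The stabilizer group $\bS$ is the unit group of the maximal order in the quaternion
division algebra over $\mathbb Q_p$. Let $P_i$ be the group of units congruent to $1$
modulo the $i$th power of the maximal ideal, and let $P=P_1$, so that
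$\bS=P\rtimes\F^\times$. Put $\mathbb G=\bS\rtimes\mathrm{Gal}(\F/\F_p)$. Then
\[
L_{K(2)}\Tmf\simeq\E^{hG},\qquad L_{K(2)}T\simeq\E^{hG'} ,
\]
where $G\subset\mathbb G$ is generated by the automorphisms of the curve and the
Galois group, and $G'\subset G$ stabilizes a level structure \cite[Ch.~12]{TMF}. The
set $\mathbb G/G'$ is a free $P$-set with one orbit if $p=2$ and two orbits if $p=3$.

We now choose a torsion-free open normal subgroup $K$ of $P$. For a subgroup $H$ of
$\bS$, we write $C_K(H)$ for its centralizer in $K$.

Suppose $p=2$. Then $G\cap\bS=G_{24}=Q_8\rtimes C_3$. The group $P_2/P_3\cong\F_4$ is
central in $\bS/P_3$ and contains the nonzero class of $-1$. Let $K$ be the preimage
of another subgroup of order two. Then $K$ is torsion-free,
$P=K\rtimes Q_8$ and $\bS=K\rtimes G_{24}$ (cf.\ \cite{Beaudry}). Every subgroup of
$\bS$ isomorphic to $Q_8$ is conjugate to the standard one in $\bS$. This follows
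from the Skolem--Noether theorem, because the uniformizer $1+i$ normalizes $Q_8$.

Suppose $p=3$. Then $P$ has $3$-rank one and two conjugacy classes of subgroups of
order three, which are exchanged by a generator of $\F^\times$ \cite{Henn,GHMR}. They
map onto two of the four lines in $P/P_2\cong\F_9$. Let $K$ be the preimage of a third
line. For $H$ of order three we have $P=K\rtimes H$. The normalizer of $H$ in $P$ is
$H\times C_K(H)$, and $C_K(H)\cong\Z_3^2$ lies in $P_2$.

The group $K$ has finite cohomological dimension, by theorems of Lazard and Serre.
For every closed subgroup $C\subset K$, the ring $\F[[C]]$ has no zero divisors
\cite[Theorem C]{AB}. Modules over completed group rings will be profinite, and
\emph{pro-free} means a product of free modules of rank one.

\begin{lemma}\label{lem:action}
There is a homomorphism $\psi\colon P\to\F$ with kernel $P_2$ such that
$g(u_1)\equiv u_1+p\psi(g)$ modulo $\m^2$. Moreover:
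\begin{enumerate}
\item $P$ acts trivially on $\n^j/\n^{j+1}$, and $P_2$ acts trivially on
$\n^j/\n^{j+3}$.
\item Let $V=Q_8/\{\pm1\}$ if $p=2$, and let $V\subset P$ have order three if $p=3$.
Put $m=|V|$. If $j\equiv1\pmod m$, then $\n^j/\n^{j+m}$ is free of rank one over
$\F[V]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates so that $v_1=u_1u^{p-1}$ and $v_2\in W^\times u^{p^2-1}$. An
element $g\in P$ satisfies $g(u)\equiv u$ modulo $\m$ and determines a strict
isomorphism of formal group laws over $\E_*$. Let $t_1$ be its first coefficient, and
let $\psi(g)$ be the class of $t_1u^{1-p}$ modulo $\m$. The formulas for the right
unit of $BP_*BP$ give
\[
g(v_1)=v_1+pt_1,\qquad g(v_2)\equiv v_2+v_1t_1^p-v_1^pt_1\pmod p .
\]
The first formula gives the congruence. By the second, the valuation of $g(u)/u-1$ in
$\F[[u_1]]$ is $1$ if $\psi(g)\neq0$, and at least $p+1$ otherwise. Since $v_1$ is
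invariant modulo $p$, the same is true of $g(u_1)/u_1-1$. This proves (1).

It also shows that $\F[[u_1]]$ is totally ramified over its $V$-invariants, with
different $\n^{2m-2}$. If $j=am+1$, the trace therefore maps $\n^j$ onto the $(a+1)$st
power of the maximal ideal of the invariants \cite[III, Proposition 7]{Serre}. A
generator of that ideal has valuation $j+m-1$. So the norm element of $\F[V]$ acts
nontrivially on the $m$-dimensional module $\n^j/\n^{j+m}$, which must be free.
(This is a case of a theorem of K\"ock \cite{Kock}.)
\end{proof}

\subsection{The module $\E^0X$}
Put $N=\E^0X$ and $\overline N=N/\m N$. These are profinite $\bS$-modules. Restriction
to the bottom cell is an $\bS$-equivariant map
\[
\deg\colon\E^*X\to\E_* .
\]
We use the same name for all the maps that it induces.

\begin{proposition}\label{prop:free}
The module $\E^*X$ is concentrated in even degrees, $N$ is pro-free over $\E_0$, and
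$\deg$ is onto. The module $\overline N$ is free over $\F[[K]]$, of rank one if $p=2$
and rank two if $p=3$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:XD} and \cite{DH}, \cite[\S2]{GHMR} give
\[
\E^*X\otimes_{\E_*}\E^*D\cong\E^*T\cong\E_*[[\mathbb G/G']].
\]
Since $\E^*D$ is free on even generators, $\E^*X$ is even and pro-free. The composite
$X\to X\wedge D\simeq T^\wedge\to\E$ is a unit on the bottom cell, so $\deg$ is onto.

Let $\overline D=\E^0D/\m$. Then $\overline N\otimes\overline D$ is free over
$\F[[K]]$, of rank $8$ (resp.\ $6$), and $\overline D$ is an iterated extension of
$8$ (resp.\ $3$) trivial modules. Let $d$ be maximal with $H_d(K,\overline N)\neq0$,
and choose a trivial submodule $\F\subset\overline D$. As
$H_{d+1}(K,\overline N\otimes(\overline D/\F))=0$, the group $H_d(K,\overline N)$
injects into $H_d(K,\overline N\otimes\overline D)$. Hence $d=0$, and $\overline N$ is
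pro-free. The rank is found by counting dimensions of coinvariants.
\end{proof}

Let $R=\E_0[[K]]$ be the completed twisted group ring.

\begin{corollary}\label{cor:rankone}
Let $p=2$. The rings $R$ and $R/2$ have no zero divisors. Any $x\in N$ of unit degree
is a basis of $N$ over $R$. The element $-1\in\bS$ acts trivially on $N$.
\end{corollary}

\begin{proof}
The $u_1$-adic associated graded ring of $R/2$ is $\F[[K]][u_1]$. So $R/2$ has no zero
divisors, and neither has $R$. The map $R\to N$, $r\mapsto rx$, is a map of pro-free
$\E_0$-modules and an isomorphism modulo $\m$, hence an isomorphism. The element $-1$
acts $R$-linearly, so it sends $x$ to $rx$ with $r^2=1$. Then $r=\pm1$, and applying
$\deg$ gives $r=1$.
\end{proof}

\section{An invariant class in $\E^0X$}

This section is purely algebraic. Subscripts denote coinvariants.

\subsection{The prime $2$}

\begin{proposition}\label{prop:inv2}
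Let $p=2$. There is a $G_{24}$-invariant $x\in N$ with $\deg x=1$. Hence
$\E^*X=\E_*[[K]]x$, where $G_{24}$ acts on the coefficients and on $K$ by conjugation.
\end{proposition}

We will use the following result.

\begin{theorem}[{Weiss \cite[Theorem 2]{Weiss}}]\label{thm:weiss}
Let $\Gamma$ be a finite $p$-group, $\Gamma'$ a normal subgroup, and $L$ a
$\Z_p[\Gamma]$-lattice. If $L$ is free over $\Z_p[\Gamma']$ and $L^{\Gamma'}$ is a
permutation lattice for $\Gamma/\Gamma'$, then $L$ is a permutation lattice for
$\Gamma$.
\end{theorem}

By Corollary~\ref{cor:rankone}, the action of $P$ on $N$ factors through
$\overline P=P/\{\pm1\}=K\rtimes V$.

\begin{lemma}\label{lem:proj}
The submodule $\n\cdot(N/2)$ of $N/2$ is pro-free over $\F[[\overline P]]$.
\end{lemma}

\begin{proof}
Put $B^j=(\n^j\cdot N/2)_K$. Each quotient $\n^j(N/2)/\n^{j+1}(N/2)$ is a copy of the
free $\F[[K]]$-module $\overline N$. So the $B^j$ form a complete filtration of $B^0$
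by $V$-submodules with one-dimensional quotients. Since $K\subset P_2$,
Lemma~\ref{lem:action}(1) shows that $\deg$ induces $V$-equivariant maps
\begin{equation}\label{eq:window}
B^j/B^{j+3}\to\n^j/\n^{j+3}.
\end{equation}
They are isomorphisms, because they are so on associated graded modules.

Let $j\equiv1\pmod4$ and put $Q^i=B^{j+i}/B^{j+4}$. Let $J$ be the radical of $\F[V]$,
so that $J^2$ is the socle. Apply \eqref{eq:window} for $j$ and $j+1$, together with
Lemma~\ref{lem:action}(2). We find that $Q^0/Q^3\cong\F[V]/J^2$, and that $Q^1\cong J$
with $Q^3$ corresponding to $J^2$. The first isomorphism gives $Q^1=JQ^0+Q^3$, and the
second gives $Q^3=JQ^1$. Hence $JQ^0=Q^1$. So $Q^0$ is cyclic of dimension four, and
is therefore free.

It follows that $H_i(\overline P,\n\cdot N/2)=H_i(V,B^1)$ vanishes for $i>0$, which
proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv2}]
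Lift the inclusion of Lemma~\ref{lem:proj} to a map $\Pi\to N$ from a pro-free
$W[[\overline P]]$-module. This map is injective modulo $2$. So it is injective, and
its cokernel $N'$ is torsion-free with $N'/2=\overline N$. Thus $N'$ is free of rank
one over $W[[K]]$. The group $\overline P/K$ acts on $N'_K\cong W$ through a character
$\chi$ with values $\pm1$.

For $i\geq3$, consider the lattice $L_i=(N'\otimes\chi)_{P_i}$ for the finite
$2$-group $\overline P/P_i$. It is free over $\Z_2[K/P_i]$. The norm identifies its
$K$-invariants with its $K$-coinvariants, on which $\overline P$ acts trivially. By
Theorem~\ref{thm:weiss}, $L_i$ has a permutation basis. The group $K/P_i$ permutes
this basis freely. Its orbits give a basis of $(L_i)_K$, so each of them is preserved
by $\overline P$. The stabilizer of a basis vector is therefore a complement to
$K/P_i$, and the vector has nonzero image in $\overline N_K=\F$.

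For each $i$, the pairs consisting of a complement and a vector fixed by it, with
nonzero image in $\overline N_K$, form a nonempty compact set. The inverse limit of
these sets is nonempty. We obtain a complement $V'$ to $K$ in $\overline P$, and a
$V'$-fixed element of $N'\otimes\chi$ with nonzero image in $\overline N_K$. It lifts
to $N\otimes\chi$, since $H^1(V',\Pi\otimes\chi)=0$. So we have $x\in N$ such that
$e=\deg x$ is a unit and $gx=\chi(g)x$ for $g\in V'$.

We claim that $\chi$ is trivial. Write $e\equiv a+bu_1$ modulo $\m^2$, with
$a,b\in W$. By Lemma~\ref{lem:action}, $ge-e\equiv2b\psi(g)$ modulo $\m^2$. The map
$\psi$ is injective on $V'$, while $\chi$ is not. Taking $g\neq1$ in the kernel of
$\chi$ gives $b\in2W$. Thus $\chi(g)e\equiv e$ for all $g\in V'$. Since
$2e\notin\m^2$, the claim follows.

The preimage of $V'$ in $P$ is isomorphic to $P/K=Q_8$, so it is conjugate to the
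standard $Q_8$. After translating $x$, we may assume that $x$ is fixed by $Q_8$. Now
divide $x$ by its degree and average over $C_3$. The last assertion follows from
Corollary~\ref{cor:rankone}.
\end{proof}

\subsection{The analog at the prime $3$}
Let $p=3$. Let $H\subset G$ be the subgroup of order three, let $C=C_K(H)$, and let
$\Lambda=\F[[C]]=\F[[w_1,w_2]]$. We write $\hat H^*$ for Tate cohomology.

\begin{lemma}\label{lem:smith}
For every $i$, the $\Lambda$-module $\hat H^i(H,\overline N)$ is free of rank one, and
$\deg\colon\hat H^i(H,\overline N)\to\hat H^i(H,\F)$ is onto.
\end{lemma}

\begin{proof}
Let $H'$ represent the other conjugacy class of subgroups of order three, with
$C'=C_K(H')$. Brown's theorem for profinite groups \cite{Scheiderer} says that, in
$p$-rank one and above the virtual cohomological dimension, cohomology is the product
of the cohomologies of the normalizers of representative subgroups of order $p$. We
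apply it to the Pontryagin dual of $\overline N$ and obtain, for large $b$,
\begin{equation}\label{eq:brown}
H_b(H\times C,\overline N)\oplus H_b(H'\times C',\overline N)\cong
H_b(P,\overline N)=H_b(P/K,\overline N_K).
\end{equation}
The two summands are exchanged by an element of $\bS$. As $\overline N_K$ is
two-dimensional, the right side has dimension two if $P/K$ acts trivially on
$\overline N_K$, and one otherwise. So the action is trivial, and each summand has
dimension one.

Put $U_b=H_b(H,\overline N)$, and consider the spectral sequence
$H_a(C,U_b)\Rightarrow H_{a+b}(H\times C,\overline N)$, which lives in $0\leq a\leq2$.
The column $a=1$ survives, so $\dim H_1(C,U_b)\leq1$ for large $b$. The term of degree
one in a minimal pro-free resolution of $U_b$ is thus $0$ or $\Lambda$. A nonzero map
from $\Lambda$ to a pro-free module is injective. Hence $H_2(C,U_b)=0$, the spectral
sequence degenerates in high degrees, and
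\[
\dim H_0(C,U_b)+\dim H_1(C,U_{b-1})=1 .
\]
No $U_b$ is zero, for otherwise $\overline N$ would be pro-free over $\F[H]$ and all
$U_b$ with $b>0$ would vanish. By Nakayama's lemma the first dimension is therefore
$1$, and the second is $0$. So $U_b\cong\Lambda$ for large $b$.

The map $\deg\colon H_b(P/K,\overline N_K)\to H_b(P/K,\F)$ is onto, since
$\overline N_K$ is a trivial module. The left side of \eqref{eq:brown} is a quotient
of $H_b(H,\overline N)\oplus H_b(H',\overline N)$. So $\deg$ is nonzero on one of these
two groups, and by symmetry on both. Periodicity gives the lemma in all degrees.
\end{proof}

\begin{proposition}\label{prop:inv3}
There is an $H$-invariant $x\in N$ with $\deg x=1$. The resulting map
$\E_*[[C]]\to\E^*X$ is an isomorphism on $\hat H^*(H,-)$.
\end{proposition}

\begin{proof}
The sequence $w_1,w_2$ is regular on $\overline N$ and on $\hat H^*(H,\overline N)$.
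By Lemma~\ref{lem:smith}, $\deg\colon\overline N_C\to\F$ is thus an isomorphism on
Tate cohomology. Let $j\equiv1\pmod3$ and $L=\n^j(N/3)/\n^{j+3}(N/3)$. By
Lemma~\ref{lem:action}(1), $\deg$ induces a map $L_C\to\n^j/\n^{j+3}$. It is an
isomorphism on Tate cohomology, because it is so on the graded pieces. Hence
$\hat H^*(H,L_C)=0$ by Lemma~\ref{lem:action}(2). As $w_1,w_2$ is regular on $L$, two
applications of Nakayama's lemma give $\hat H^*(H,L)=0$. Passing to the limit, we get
$\hat H^*(H,N/3)\cong\hat H^*(H,\overline N)$.

We now have exact sequences of $\Lambda$-modules
\[
0\to\hat H^i(H,N)\to\hat H^i(H,\overline N)\to\hat H^{i+1}(H,N)\to0 .
\]
Each $\hat H^i(H,N)$ is both a submodule and a quotient of $\Lambda$, so it is $0$ or
$\Lambda$. Thus exactly one of $\hat H^0(H,N)$ and $\hat H^1(H,N)$ is zero. If it were
the first, then $\hat H^1(H,N)\to\hat H^1(H,\F)$ would be onto. But this map factors
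through $H^1(H,\E_0)$, which is zero \cite[\S3]{GHMR}. So $\hat H^1(H,N)=0$, and
$\hat H^0(H,N)\to\hat H^0(H,\F)$ is onto. This gives an invariant element of unit
degree, and we divide it by its degree.

By Lemma~\ref{lem:smith}, the map $\F[[C]]\to\overline N$ defined by $x$ is an
isomorphism on Tate cohomology. Each $\E_t/\m^j$ has a finite filtration by $P$-stable
$\E_0$-submodules with quotients $\F$. The last assertion follows by induction and
passage to the limit.
\end{proof}

\section{Calculation of the differentials on $x$}

Let $M=F(X,\E)$, and let $x\in\pi_0M$ be the class constructed in Section 3. For a
finite subgroup $H\subset\bS$, we write $E_r(H)$ and $\sE_r(H)$ for the homotopy fixed
point spectral sequences of $\E$ and $M$. The second is a module over the first, and
$\deg\colon\sE_r(H)\to E_r(H)$ is a map of spectral sequences. Both are compatible
with the action of $C_K(H)$, and in both only odd differentials occur.

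Using finite skeleta of $X$ and generalized Moore spectra, we can write $M$ as a limit
of spectra with $\bS$-action and finite homotopy groups. So $\sE_r(H)$ is an inverse
limit of spectral sequences of finite groups. In particular its differentials are
continuous and it converges completely.

\subsection{The spectral sequences for $\E$}
A class in $E_r^{s,t}$ has filtration $s$ and stem $t-s$. The symbols $y_s$ and $z_s$
denote classes of filtration $s$ in stems $-1$ and $-2$. We record the parts of the
known calculations that we need, with differentials given up to units. The sources
are \cite{BBHS} for $C_2$ and $C_4$, \cite{Bauer,Bobkova,DKLLW} for $G_{24}$, and
\cite[\S3]{GHMR} for $C_3$, and we keep their names for classes.

\begin{proposition}\label{prop:known}
For each of the following groups, $E_\infty(H)$ vanishes in stem $-1$, and
$E_r^{r,r-1}(H)=0$ for $r>7$.
\begin{enumerate}
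\item Let $p=2$ and $H=C_2$. The ring $\E_0$ consists of permanent cycles. The groups
$E_2^{3,2}$ and $E_2^{6,4}$ are free of rank one over $\E_0/2$, and $d_3$ is nonzero on
the generator $y_3$ of the first. We have $E_2^{5,4}=0$. The groups $E_4^{7,6}$ and
$E_4^{14,12}$ are one-dimensional over $\F$, and $d_7$ is nonzero on the generator
$y_7$ of the first.

\item Let $p=2$ and $H=C_4$. On $E_4$, stem $-1$ in filtrations at most $14$ and stem
$-2$ in filtrations $8$ through $18$ have as $\F$-bases
\begin{gather*}
y_5=\nu\varpi^2\Delta_1^{-2},\quad y_7=\varsigma\varpi^3\Delta_1^{-3},\quad
y_{13}=\nu\varpi^6\Delta_1^{-5};\\
z_{10}=2\varpi^5\Delta_1^{-4},\quad z_{18}=2\varpi^9\Delta_1^{-7}.
\end{gather*}
There are nonzero differentials $d_5y_5=z_{10}$ and $d_{11}y_7=z_{18}$. The class
$y_{13}$ is a $d_5$-boundary, and $E_{14}=E_\infty$.

\item Let $p=2$ and $H=G_{24}$. The class $k=\bar\kappa\Delta^{-1}\in E_2^{4,0}$ is a
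$d_3$-cycle. We have $E_2^{2,2}=0$, $2E_2^{7,6}=0$ and $E_2^{5,4}=(W/4)\nu k$. On
$E_4$, stem $-1$ in filtrations at most $28$ and stem $-2$ in filtrations $8$ through
$30$ are generated by
\begin{gather*}
y_5=\nu k,\quad y_7=\eta^3k,\quad y_{19}=\eta\kappa k^4;\\
z_{10}=\nu^2k^2,\quad z_{18}=\kappa k^4,\quad z_{30}=\eta^2\Delta k^7 .
\end{gather*}
Each of these except $y_5$ spans a copy of $\F$. There are nonzero differentials
$d_5y_5=z_{10}$, $d_9(\epsilon k^2)=y_{19}$, $d_{13}(2y_5)=z_{18}$ and
$d_{23}y_7=z_{30}$, and $E_{24}=E_\infty$.

\item Let $p=3$ and $H=C_3$. In positive filtration, stem $-1$ of $E_2$ is a copy of
$\F$ in each filtration $\equiv5\pmod6$, and stem $-2$ is a copy of $\F$ in each
filtration $\equiv2\pmod6$. Both are zero in other positive filtrations. We have
$d_3=0$ and $E_{10}=E_\infty$. There is a nonzero differential $d_9y_5=z_{14}$, where
$y_5=\alpha\beta^2\Delta^{-1}$.
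\end{enumerate}
In cases \textup{(2)} and \textup{(3)}, $E_2^{3,2}(H)$ is free of rank one over
$\E_0^H/2$.
\end{proposition}

\subsection{Torsion classes}
For a profinite abelian group $B$ and a profinite set $\Omega=\varprojlim\Omega_i$, put
$B[[\Omega]]=\varprojlim B[\Omega_i]$. This is exact in $B$.

Fix $H$, and put $C=C_K(H)$ and $\Lambda=\F[[C]]$. We will work in a $C$-stable
subspectral sequence $\sE'_r\subset\sE_r(H)$ that contains $x$. It will have the
property that the map
\begin{equation}\label{eq:compare}
E_2(H)[[C]]\to\sE'_2,\qquad b[c]\mapsto b\cdot c(x),
\end{equation}
is an isomorphism in positive filtration, and is onto in filtration zero modulo
permanent cycles. For $H=C_2$ and $H=C_3$ we take $\sE'_r=\sE_r(H)$, by
Propositions~\ref{prop:inv2} and~\ref{prop:inv3}. In the second case the extra
permanent cycles are transfers from the trivial group. For $C_4$ and $G_{24}$, see
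Lemma~\ref{lem:strata}.

Suppose that $x$ survives to page $r$. By the Leibniz rule and continuity,
\eqref{eq:compare} commutes with all earlier differentials. Hence
\begin{equation}\label{eq:page}
\sE'_r\cong E_r(H)[[C]]\quad\text{in positive filtration.}
\end{equation}
If $E_r^{s,t}(H)=\F b$ with $s>0$, then the pro-$p$ group $C$ fixes $b$, and the
corresponding term of $\sE'_r$ is free over $\Lambda$ on $bx$. By \eqref{eq:page} and
Proposition~\ref{prop:known}, $x$ is a permanent cycle as soon as
$d_3x=d_5x=d_7x=0$. In that case $\sE'_\infty$ vanishes in stem $-1$.

\begin{lemma}\label{lem:torsion}
Suppose that $x$ survives to page $r$ and that $d_rx=\mu\cdot(yx)$, with
$\mu\in\Lambda$ and $y\in E_r^{r,r-1}(H)$ of order $p$. Suppose that $y$ supports a
nonzero differential $d_\ell$ in $E_*(H)$, where $\ell\geq r$. If the term of $\sE'_j$
in stem $-2$ and filtration $r+j$ is a torsion-free $\Lambda$-module for each
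$r\leq j\leq\ell$, then $\mu=0$.
\end{lemma}

\begin{proof}
Suppose $\mu\neq0$. The class $\mu\cdot(yx)$ is a boundary. So, by induction on $j$,
we have $\mu\,d_j(yx)=0$ and hence $d_j(yx)=0$ for $r\leq j\leq\ell$. Applying $\deg$
gives $d_\ell y=0$, a contradiction.
\end{proof}

A torsion-free term remains torsion-free on later pages for as long as it receives no
differential. This is how we will check the last hypothesis.

\subsection{The group $C_2$}

\begin{proposition}\label{prop:C2}
Let $p=2$. The class $x$ is a permanent cycle for $C_2$ and for $C_6$.
\end{proposition}

\begin{proof}
For $H=C_2$ we have $C=K$. The whole ring $R$ acts on the spectral sequence, since
$\E_0$ consists of permanent cycles. The groups $\sE_3^{3,2}$ and $\sE_3^{6,4}$ are
free of rank one over $R/2$, which has no zero divisors. The proof of
Lemma~\ref{lem:torsion}, with $R/2$ in place of $\Lambda$ and $r=\ell=3$, gives
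$d_3x=0$. The target of $d_5x$ is zero. Lemma~\ref{lem:torsion} with $r=\ell=7$ gives
$d_7x=0$. Finally, restriction from $C_6$ to $C_2$ is injective on every page.
\end{proof}

\subsection{The groups $C_4$ and $G_{24}$}
We first remove the contribution of the points of $K$ that are not fixed by $H$.

\begin{lemma}\label{lem:strata}
Let $H$ be $C_4$ or $G_{24}$. Suppose that $x$ is a permanent cycle for the stabilizer
in $H$ of each point of $K\setminus C$. Then there is a map of $H$-equivariant
$\E$-modules $M'\to M$ that realizes $\E_*[[C]]x\subset\E_*[[K]]x$. Its spectral
sequence $\sE'_r$ fits into exact sequences
\[
0\to\sE'_r\to\sE_r(H)\to\prod_\alpha E_r(H_\alpha)\to0 ,
\]
where the $H_\alpha$ are among those stabilizers. Each $\sE'_r$ is stable under $C$.
\end{lemma}

\begin{proof}
Let $H'$ be one of the stabilizers. Then $x$ is represented by an $H'$-equivariant map
$X\to\E$. This gives equivariant maps
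\[
L_{K(2)}(\E\wedge X)\to L_{K(2)}(\E\wedge\E)\simeq
\mathrm{Map}_c(\mathbb G,\E)\to\mathrm{Map}_c(K,\E),
\]
where $H'$ acts on $\E$ and by conjugation on $\mathbb G$ and $K$ \cite{DH}. The
composite is an equivalence by Proposition~\ref{prop:inv2}. Dually,
$M\simeq\varprojlim\E\wedge(K/P_i)_+$ as an $H'$-equivariant $\E$-module. So every
$H'$-invariant locally constant function $K\to\Z$ is realized by an $H'$-equivariant
module map $M\to\E$. Likewise every $H'$-invariant element of $\Z_2[[K]]x$ is a
permanent cycle for $H'$.

Let $\mathcal C(-)$ denote locally constant integer-valued functions with compact
support. Stratify $K$ by $H$-orbit type. Each stratum has the form $H/H'\times\Omega$
with $\Omega$ second countable and locally profinite, so its $\mathcal C$ is a direct
sum of copies of $\Z[H/H']$. Extensions of permutation modules over $\Z[H]$ split.
Therefore
\[
\mathcal C(K)\cong\mathcal C(K\setminus C)\oplus\mathcal C(C),\qquad
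\mathcal C(K\setminus C)=\bigoplus_\alpha\Z[H/H_\alpha]f_\alpha ,
\]
with $f_\alpha$ invariant under $H_\alpha$. The functions $f_\alpha$ give a map
\[
\Phi\colon M\to\prod_\alpha F((H/H_\alpha)_+,\E).
\]
On homotopy groups $\Phi$ is equivariantly split onto, with kernel $\E_*[[C]]x$. Let
$M'$ be its fiber.

The element of $\Z_2[[K]]$ dual to $f_\alpha$ is $H_\alpha$-invariant. It gives a map
$\E\wedge(H/H_\alpha)_+\to M$ whose composite with $\Phi$ is, on homotopy groups, the
inclusion of the factor $\alpha$. So the image of $\sE_r(H)$ in $\prod E_r(H_\alpha)$
contains each factor. The image is closed by compactness, so it is everything.
Exactness now follows by induction on $r$. Since $\sE'_2$ is stable under $C$, so is
each $\sE'_r$.
\end{proof}

\begin{proposition}\label{prop:G24}
Let $p=2$. The class $x$ is a permanent cycle for $C_4$ and for $G_{24}$.
\end{proposition}

\begin{proof}
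The stabilizer in $G_{24}$ of a point of $K$ contains $-1$, and it is not $Q_8$,
because an element commuting with $Q_8$ is central. So the proper stabilizers are
conjugate to $C_2$, $C_4$ or $C_6$. If we treat $C_4$ first, then
Lemma~\ref{lem:strata} applies to both groups.

\emph{Step 1: $d_3x=0$ for both groups.}
The kernel of the restriction $E_2^{3,2}(H)\to E_2^{3,2}(C_2)$ is annihilated by the
image of the trace $\E_0\to\E_0^H$ for $H/C_2$. This image is nonzero modulo $2$,
since $H/C_2$ acts faithfully on $\E_0/2$. As $E_2^{3,2}(H)$ is free over $\E_0^H/2$,
the restriction is injective. It remains so after applying $(-)[[C]]$. Now use
Proposition~\ref{prop:C2}.

\emph{Step 2: the group $C_4$.}
Lemma~\ref{lem:torsion} with $r=\ell=5$ gives $d_5x=0$. We then apply the lemma with
$r=7$ and $\ell=11$. The only nonzero target is in filtration $18$. It is free over
$\Lambda$ on page $7$, and it receives no $d_7$ or $d_9$, because stem $-1$ is zero in
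filtrations $11$ and $9$. Hence $d_7x=0$.

\emph{Step 3: $d_5x=0$ for $H=G_{24}$.}
The transfer of $x$ from $C_4$ is $6x$, so $2x$ is a permanent cycle. Consider the
connecting map between Postnikov sections
\[
\delta\colon\pi_0(\tau_{[0,2]}M')^{hH}\to B=\pi_{-1}(\tau_{[4,6]}M')^{hH}.
\]
Since $d_3x=0$ and $E_2^{2,2}(H)=0$, the class $x$ has a unique lift $\tilde x$ to the
source, and $2\delta\tilde x=0$. There is an exact sequence
\[
0\to H^7(H,\pi_6M')/\operatorname{im}d_3\to B\to H^5(H,\pi_4M').
\]
Its first term is killed by $2$ and contains $\Lambda y_7x$. The image of
$\delta\tilde x$ in the last term is $d_5x=\nu k\cdot\lambda x$ for some
$\lambda\in W[[C]]$. As this has order at most two, $\lambda=2\lambda'$.

The $d_3$-cycle $k\cdot\lambda'x$ lifts to an element
$b\in\pi_{-4}(\tau_{[0,2]}M')^{hH}$. The classes $\eta$ and $\nu$ lift to the homotopy
of $(\tau_{\geq2}\E)^{hH}$ and $(\tau_{\geq4}\E)^{hH}$, respectively. The relation
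$4\nu=\eta^3$ holds in $\pi_3(\tau_{\geq4}\E)^{hH}$, because this group injects into
$\pi_3\E^{hH}$. Now $\delta\tilde x-2\nu b$ lies in the first term of the exact
sequence, so it is killed by $2$. Hence
\[
0=2\delta\tilde x=4\nu b=\eta^3b=y_7\cdot\lambda'x .
\]
Thus $2$ divides $\lambda'$, and $d_5x=0$.

\emph{Step 4: $d_7x=0$ for $H=G_{24}$.}
We apply Lemma~\ref{lem:torsion} with $r=7$ and $\ell=23$. The nonzero targets are in
filtrations $18$ and $30$, and both are free over $\Lambda$ on page $7$. As in Step 2,
the first receives no $d_7$ or $d_9$. On pages $7$ through $22$, the second can
receive a differential only from $\Lambda y_{19}x$, by a $d_{11}$.

The class $\epsilon k^2x$ survives to page $9$, since stem $-1$ is zero in filtration
$17$. Write $d_9(\epsilon k^2x)=f\,y_{19}x$ with $f\in\Lambda$. Applying $\deg$ shows
that $f$ has nonzero augmentation, so $f$ is a unit. The term $\Lambda y_{19}x$ has
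therefore disappeared by page $10$. So the lemma applies, and $d_7x=0$.
\end{proof}

\subsection{The analog at the prime $3$}

\begin{proposition}\label{prop:C3}
Let $p=3$. The class $x$ is a permanent cycle for $C_3$.
\end{proposition}

\begin{proof}
The targets of $d_3x$ and $d_7x$ are zero. For $d_5x$, apply Lemma~\ref{lem:torsion}
with $r=5$ and $\ell=9$. The only nonzero target is in filtration $14$. It is free on
page $5$ and receives no $d_5$ or $d_7$, because stem $-1$ is zero in filtrations $9$
and $7$.
\end{proof}

We can now prove the technical theorem of the introduction, with a supplement.

\begin{theorem}\label{thm:local}
The unit $S^0\to L_{K(2)}\Tmf$ extends over $X$. Moreover,
$[X,\Sigma L_{K(2)}\Tmf]=0$.
\end{theorem}

\begin{proof}
Let $H=G_{24}$ if $p=2$ and $H=C_3$ if $p=3$. Choose $a\in W$ such that
$\sum_{g\in G/H}g(a)$ is a unit: a primitive cube root of unity if $p=2$, and $1$ if
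$p=3$. Multiplication by $a$ followed by the transfer is a map
$\rho\colon\E^{hH}\to\E^{hG}$. An element of $\pi_0\E^{hG}$ is a unit if its image in
$\E_0$ is a unit. Hence the composite of $\E^{hG}\to\E^{hH}$ with $\rho$ is an
equivalence.

By Propositions~\ref{prop:G24} and~\ref{prop:C3}, $x$ lifts to a map $X\to\E^{hH}$.
Its composite with $\rho$ restricts to a unit of $\pi_0\E^{hG}$ on the bottom cell.
Multiplying by the inverse of this unit gives the extension.

The group $[X,\Sigma\E^{hG}]$ is a summand of $\pi_{-1}M^{hH}$. We noted after
\eqref{eq:page} that $\sE'_\infty$ vanishes in stem $-1$. So does each
$E_\infty(H_\alpha)$ of Lemma~\ref{lem:strata}, by Proposition~\ref{prop:known} and
restriction from $C_6$ to $C_2$. Hence $\pi_{-1}M^{hH}=0$.
\end{proof}

\section{The remaining steps}

\subsection{Sections of negative weight}
Write $Z/p^\infty$ for $Z\wedge S^0/p^\infty$, and let $I$ denote Brown--Comenetz
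duality. The Anderson dual of $\Tmf$ is $\Sigma^{21}\Tmf$; see
\cite[Theorem 13.1]{Stojanoska} for odd primes and \cite[Ch.~10]{BR} for $p=2$. After
completion, this says that
\begin{equation}\label{eq:dual}
\Tmf^\wedge\simeq\Sigma^{-21}I(\Tmf/p^\infty).
\end{equation}

Let $Y$ be either $X/p^\infty$ or $\overline X/p^\infty$, and put
$\mathcal F=\pi_0(\otop\wedge Y)$. This is a $p$-power torsion quasi-coherent sheaf on
$\M$. The automorphism $-1$ of the universal curve acts on every such sheaf, and it
acts on $\omega$ by $-1$.

\begin{lemma}\label{lem:negative}
The odd homotopy sheaves of $\otop\wedge Y$ vanish, and $-1$ acts trivially on
$\mathcal F$. We have $H^0(\M,\mathcal F\otimes\omega^j)=0$ for $j=-9$ and $j=-10$.
\end{lemma}

\begin{proof}
The map $X\to X\wedge D\simeq T^\wedge\to\Tmf_1(n)^\wedge$ is a unit on the bottom
cell. So $Z\wedge Y$ is a retract of $Z\wedge X/p^\infty$ for every $\Tmf_1(n)$-module
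$Z$.

Let $B$ be the value of $\otop$ on an affine \'etale open. It is a retract of the
$\Tmf_1(n)$-module $B\wedge D$. The group $B_*X$ is a summand of $B_*T^\wedge$, which
is even and torsion-free because $B$ is Landweber exact. It follows that $B_*Y$ is
even, and that $\mathcal F$ is a quotient of $\mathcal V\otimes\mathbb Q$, where
$\mathcal V=\pi_0(\otop\wedge X)$. By Corollary~\ref{cor:XD}, the rational homotopy of
$X$ has the same Poincar\'e series as that of $\tmf$, so it lies in degrees divisible
by $4$. Thus $\mathcal V\otimes\mathbb Q$ is a sum of even powers of $\omega$, and
$-1$ acts trivially on it.

Since $\M_1(n)$ has cohomological dimension one, Theorem~\ref{thm:wood} and the descent
spectral sequence give
\[
H^0(\M,\mathcal F\otimes\omega^j)\subset
H^0(\M_1(n),q^*(\mathcal F\otimes\omega^j))=\pi_{2j}(\Tmf\wedge D\wedge Y).
\]
The right side is a summand of $\pi_{2j}(\Tmf\wedge T/p^\infty)$. By \eqref{eq:dual},
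the Pontryagin dual of this group is $\pi_iF(T,\Tmf^\wedge)$, where
$i=-2j-21\in\{-3,-1\}$.

The spectrum $F(T,\Tmf^\wedge)$ is a module over the complex orientable ring $T$. So
its smash product with $D$ splits according to the cells of $D$. Let $d\in\{12,8\}$ be
the dimension of the top cell. Then $\pi_iF(T,\Tmf^\wedge)$ is a summand of
\[
\pi_{i+d}F(T,\Tmf_1(n)^\wedge)=\pi_{i+d}F(T,T^\wedge),
\]
where the equality holds because $T$ is connective and $i+d>0$. This group vanishes by
Corollary~\ref{cor:XD}.
\end{proof}

\subsection{From $L_{K(2)}\Tmf$ to $\Tmf$}

\begin{proposition}\label{prop:global}
For $Z=X$ and for $Z=\overline X$, the map
$[Z,\Sigma\Tmf^\wedge]\to[Z,\Sigma L_{K(2)}\Tmf]$ is injective.
\end{proposition}

\begin{proof}
Put $Y=Z/p^\infty$. Since $\Tmf^\wedge$ is $E(2)$-local, the fiber of
$\Tmf^\wedge\to L_{K(2)}\Tmf$ is $F(L_1S^0,\Tmf^\wedge)$ \cite[\S7]{HS}. By
\eqref{eq:dual}, the kernel in question is therefore the image of the Pontryagin dual
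of
\begin{equation}\label{eq:restrict}
\pi_{-20}(\Tmf\wedge Y)\to\pi_{-20}L_1(\Tmf\wedge Y).
\end{equation}
We show that this map is zero.

Let $\mathcal U\subset\M$ be the open substack where $c_4$ is invertible. Modulo $p$,
the form $c_4$ is a power of $v_1$. As $Y$ is $p$-power torsion, we have
$L_1(\Tmf\wedge Y)=\Gamma(\mathcal U,\otop\wedge Y)$. So \eqref{eq:restrict} is
computed by the restriction map of descent spectral sequences
\[
H^s(\M,\mathcal F\otimes\omega^j)\to H^s(\mathcal U,\mathcal F\otimes\omega^j),
\qquad 2j-s=-20 .
\]
Both converge strongly, having horizontal vanishing lines at a finite page \cite{MM}.
Only even $s$ occur, and the source vanishes for $s=0$ by Lemma~\ref{lem:negative}.

For a quasi-coherent sheaf $\mathcal G$, let $\mathcal H^s(\mathcal G)$ be the sheaf of
cohomology groups of $\{\pm1\}$ acting on $\mathcal G$. The action map
$\M\times B\{\pm1\}\to\M$ gives maps
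$H^s(-,\mathcal G)\to H^0(-,\mathcal H^s(\mathcal G))$, compatible with restriction to
open substacks. Modulo any power of $p$, the stack $\mathcal U$ is a $\{\pm1\}$-gerbe
over the affine line with coordinate $\Delta/c_4^3$. Hence
\begin{equation}\label{eq:gerbe}
H^s(\mathcal U,\mathcal G)\cong H^0(\mathcal U,\mathcal H^s(\mathcal G))
\end{equation}
when $\mathcal G$ is $p$-power torsion. For $p=3$ this vanishes if $s>0$, and we are
done.

Let $p=2$. On $\mathcal G=\mathcal F\otimes\omega^{-9}$ the automorphism $-1$ acts by
$-1$, so $\mathcal H^2(\mathcal G)$ is the $2$-torsion subsheaf of $\mathcal G$. It has
no nonzero section over $\M$, by Lemma~\ref{lem:negative}. By \eqref{eq:gerbe}, the
restriction map is therefore zero for $s=2$. So the image of \eqref{eq:restrict} lies
in filtration at least $4$.

It remains to see that the spectral sequence for $\mathcal U$ has $E_4^{s,*}=0$ for
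$s\geq4$. Under \eqref{eq:gerbe}, the class $\eta$ corresponds to the section $a_1$ of
$\mathcal H^1(\omega)=\omega/2$, which vanishes nowhere on $\mathcal U$. So
multiplication by $\eta$ from $E_2^{s,*}$ to $E_2^{s+1,*}$ is onto for $s=0$ and
bijective for $s>0$. A $d_3$-cycle of filtration at least $4$ can thus be written as
$\eta^4b$, and then $b$ is a $d_3$-cycle too. The Adams--Novikov differential
$d_3\alpha_3=\eta^4$ gives $\eta^4b=d_3(\alpha_3b)$.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:end}

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:main}]
The $p$-local assertion follows from the $p$-complete one by Lee's theorem that a
$p$-local spectrum of finite type whose completion is $\tmf^\wedge_p$ is equivalent to
$\tmf_{(p)}$ \cite[Theorems 1.10 and 1.17]{Lee}. We may therefore assume that $X$ is
$p$-complete.

For $p\geq5$, the spectrum $\tmf_{(p)}$ is a finite wedge of even suspensions of $\BPt$
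\cite[Theorem 1.9]{Lee}, in degrees between $0$ and $|v_1|+|v_2|-20$. By
Theorem~\ref{thm:lee}, $\Ext_\A(H^*\tmf,H^*\tmf)$ vanishes in stem $-1$. So $\theta$
survives the Adams spectral sequence, as Lee observed.

Let $p\in\{2,3\}$. The obstruction to extending the unit $S^0\to\Tmf^\wedge$ over $X$
lies in $[\overline X,\Sigma\Tmf^\wedge]$. Its image in
$[\overline X,\Sigma L_{K(2)}\Tmf]$ is zero by Theorem~\ref{thm:local}. So it is zero
by Proposition~\ref{prop:global}. Since $X$ is connective, the extension lifts to a map
$f\colon X\to\tmf^\wedge$.

The maps $f^*$ and $\theta$ agree on $H^0\tmf$. If $p=2$, then $H^*\tmf$ is cyclic, so
$f^*=\theta$. If $p=3$, they agree on $H^{12}=\mathcal P^3H^0$. They then agree on
$H^8$, because $\mathcal P^1$ is injective on $H^8X$. By \eqref{eq:three}, $H^*\tmf$ is
generated in degrees $0$ and $8$, so again $f^*=\theta$. Thus $f$ is a mod $p$
cohomology isomorphism between bounded below $p$-complete spectra, and hence an
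equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For $p\geq5$ the Adams $E_2$-term vanishes in stem $-1$, as we just saw. For
$p\in\{2,3\}$, take $X=\tmf^\wedge$. The maps
\[
[X,\Sigma\tmf^\wedge]\to[X,\Sigma\Tmf^\wedge]\to[X,\Sigma L_{K(2)}\Tmf]
\]
are injective, the first because $X$ is connective and the second by
Proposition~\ref{prop:global}. The last group is zero by Theorem~\ref{thm:local}.

The $\A$-module $H^*\tmf$ is finitely presented, so it has a resolution by finitely
generated free modules. The Adams $E_2$-term is thus finite in each bidegree, and the
spectral sequence converges strongly. Hence $E_\infty^{s,s-1}=0$, and by finiteness
$E_r^{s,s-1}=0$ for large $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.~F. Adams and S.~B. Priddy, \emph{Uniqueness of $BSO$}, Math. Proc.
Cambridge Philos. Soc. 80 (1976), 475--509.

\bibitem{AL} V.~Angeltveit and J.~A. Lind, \emph{Uniqueness of $BP\langle n\rangle$},
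arXiv:1501.01448.

\bibitem{AB} K.~Ardakov and K.~A. Brown, \emph{Primeness, semiprimeness and
localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{Bauer} T.~Bauer, \emph{Computation of the homotopy of the spectrum tmf},
Geom. Topol. Monogr. 13 (2008).

\bibitem{Beaudry} A.~Beaudry, \emph{The algebraic duality resolution at $p=2$},
Algebr. Geom. Topol. 15 (2015).

\bibitem{BBHS} A.~Beaudry, I.~Bobkova, M.~Hill and V.~Stojanoska, \emph{Invertible
$K(2)$-local $E$-modules in $C_4$-spectra}, arXiv:1901.02109.

\bibitem{Bobkova} I.~Bobkova, \emph{Spanier--Whitehead duality in the $K(2)$-local
category at $p=2$}, arXiv:1809.08226.

\bibitem{BR} R.~R. Bruner and J.~Rognes, \emph{The Adams spectral sequence for
topological modular forms}, Math. Surveys Monogr. 253, Amer. Math. Soc., 2021.

\bibitem{Culver} D.~Culver, \emph{The Adams spectral sequence for $3$-local tmf},
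arXiv:1902.04230.

\bibitem{Dev} S.~K. Devalapurkar, \emph{Higher chromatic Thom spectra via unstable
homotopy theory}, arXiv:2004.08951.

\bibitem{DH} E.~S. Devinatz and M.~J. Hopkins, \emph{Homotopy fixed point spectra for
closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).

\bibitem{TMF} C.~L. Douglas, J.~Francis, A.~G. Henriques and M.~A. Hill (eds.),
\emph{Topological modular forms}, Math. Surveys Monogr. 201, Amer. Math. Soc., 2014.

\bibitem{DKLLW} Z.~Duan, H.~J. Kong, G.~Li, Y.~Lu and G.~Wang, \emph{$RO(G)$-graded
homotopy fixed point spectral sequence for height $2$ Morava $E$-theory},
arXiv:2209.01830.

\bibitem{GHMR} P.~Goerss, H.-W. Henn, M.~Mahowald and C.~Rezk, \emph{A resolution of
the $K(2)$-local sphere at the prime $3$}, Ann. of Math. 162 (2005).

\bibitem{Henn} H.-W. Henn, \emph{Centralizers of elementary abelian $p$-subgroups and
mod-$p$ cohomology of profinite groups}, Duke Math. J. 91 (1998).

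\bibitem{HS} M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and
localisation}, Mem. Amer. Math. Soc. 139 (1999).

\bibitem{Kock} B.~K\"ock, \emph{Galois structure of Zariski cohomology for weakly
ramified covers of curves}, Amer. J. Math. 126 (2004).

\bibitem{Lee} D.~J. Lee, \emph{Uniqueness of $p$-local truncated Brown--Peterson
spectra}, arXiv:2405.00889.

\bibitem{Mathew} A.~Mathew, \emph{The homology of tmf}, arXiv:1305.6100.

\bibitem{MM} A.~Mathew and L.~Meier, \emph{Affineness and chromatic homotopy theory},
J. Topol. 8 (2015).

\bibitem{MS} A.~Mathew and V.~Stojanoska, \emph{The Picard group of topological
modular forms via descent theory}, Geom. Topol. 20 (2016).

\bibitem{Rezk} C.~Rezk, \emph{Supplementary notes for Math 512}, lecture notes, 2007.

\bibitem{Scheiderer} C.~Scheiderer, \emph{Farrell cohomology and Brown theorems for
profinite groups}, Manuscripta Math. 91 (1996), 247--281.

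\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer,
1979.

\bibitem{Stojanoska} V.~Stojanoska, \emph{Duality for topological modular forms},
arXiv:1105.3968.

\bibitem{Symonds} P.~Symonds, \emph{The Tate--Farrell cohomology of the Morava
stabilizer group $S_{p-1}$ with coefficients in $E_{p-1}$}, Contemp. Math. 346 (2004),
485--492.

\bibitem{Weiss} A.~Weiss, \emph{Rigidity of $p$-adic $p$-torsion}, Ann. of Math. 127
(1988), 317--332.

\end{thebibliography}

\end{document}
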